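\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\begin{document}

\begin{center}
{\large\bf Third- and Higher-Order Sub-Leading Photonic Corrections to Small-Angle Bhabha Scattering in the Structure Function Formalism}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\small The next-to-leading photonic corrections $\cO(\alpha^nL^{n-1})$ to small-angle Bhabha scattering are obtained for every $n$, with hard radiation included and for arbitrary Bare or Calorimetric Event Selections. They contain the $\cO(\alpha^3L^2)$ term, which is only estimated in present luminosity error budgets. Once the interference between identical leptons is added, the $\cO(\alpha^3L)$ term is also determined, in terms of the second-order cross section. For selections on the centre of mass angle the solution is given in closed form: each energy moment is an exact power of the angle, with an exponent complete at $\cO(\alpha^3)$. In the soft limit the full third-order correction and all fourth-order logarithms are given. The results are compared with earlier second-order ones, and the size of the new terms is evaluated.}
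\end{abstract}

\section*{1. Introduction}

The luminosity of a high-energy $e^+e^-$ collider is obtained from the rate of small-angle Bhabha (SABH) events. Future $Z$ factories require the corresponding cross section with a relative error of $10^{-4}$ or well below~\cite{path,ward}. This makes sub-leading third-order photonic corrections relevant.

Montagna, Nicrosini and Piccinini~\cite{mnp} proposed to convolute the non-logarithmic $\cO(\alpha)$ correction with leading logarithmic (LL) Structure Functions (SF). Their formula applies to any Event Selection (ES) and gives most of the $\cO(\alpha^2L)$ correction, where $L=\ln(-t/m^2)$. They determined the missing part only in the soft limit. The second order has since been completed. The $\cO(\alpha^2L)$ terms are in~\cite{nllbha,jmwy}, the two-loop constant in~\cite{penin}, and the fully differential photonic result in~\cite{mcmule}. The $\cO(\alpha^3L^3)$ terms are known as well~\cite{nllbha,jw}. The next term, $\cO(\alpha^3L^2)$, is put at $10^{-5}$ by power counting in~\cite{path}, where the estimate is described as highly uncertain. It has the same status in the budget of December 2026~\cite{ward}.

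The tool needed to go further is mass factorization beyond the LL level~\cite{bbn}. Electron SF's are now known at next-to-leading (NLL) and next-to-next-to-leading accuracy~\cite{pdf}, and higher-order sub-leading terms have been computed for inclusive annihilation~\cite{annih}. The work closest to ours is that of Arbuzov and Scherbakova~\cite{as}. They wrote the NLL factorization formula for Bhabha scattering and evaluated its soft and virtual part at $\cO(\alpha^2L)$.

In this note the factorization formula is solved to all orders at small angles, with hard photons and angular cuts. This gives an explicit formula for all the NLL terms, eq.~(\ref{nll}), and a reduction of all third-order logarithms to lower-order cross sections, eq.~(\ref{third}). For a class of ES's it also gives an exact scaling law, eq.~(\ref{power}), whose NLL form is worked out analytically. The factorization theorem, the splitting kernels and the form factors are taken from the literature.

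As in~\cite{mnp}, only $t$-channel photon exchange is considered. We omit vacuum polarization, the interference between the two lepton lines, and terms suppressed by powers of the scattering angle or of $m^2/|t|$. Two classes of corrections will appear. The \emph{photonic} class has no fermion loops and no real pairs. The \emph{single-trace} class contains all the terms of the squared amplitude with just one Dirac trace for each beam. It consists of the photonic class plus the interference between identical leptons in real pair production, which starts at $\cO(\alpha^2L)$.

\section*{2. Theoretical formulation}

Let $E$ be the beam energy and $a=\alpha/2\pi$. Transverse vectors are written as complex numbers. The momentum transfer is $q$, with $|q|^2=-t$, and we set $\ell=L-1$. A particle in either hemisphere is described by its energy fraction $z_j$ and its vector angle $\theta_j$, or by $w_j=\pm E\theta_j/q$. The sign is chosen so that both leptons have $z=w=1$ in a Born event.

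An ES is a weight $W$ on events which ignores particles along the beams. A Bare ES depends on one charged lepton per hemisphere; if there are several, they are summed over regardless of charge. A Calorimetric ES is unchanged by collinear splittings of the outgoing leptons.

At small angles the cross section has the impact factor form~\cite{bfkk,nllbha}
\begin{equation}
\sigma[W]=\int d\sigma_0(q)\,\Phi_q[W],\qquad d\sigma_0(q)=4\alpha^2\frac{d^2q}{|q|^4}.
\label{impact}
\end{equation}
Here $\Phi_q$ is a product of two event distributions, one for each line. When expressed in energy fractions and transverse momenta, neither depends on the energy of the incoming lepton. For ES's which require large transverse momenta, $\Phi_q[W]$ vanishes as $|q|^4$ at small $q$, up to logarithms. The region $|q|\lesssim m$ is therefore power suppressed.

Collinear radiation acts on the events of line $i$ through two maps. Initial-state radiation gives $I^{i}_x:(z_j,w_j)\to(xz_j,w_j/x)$ for all particles of the line. Final-state radiation gives $F^{i}_x:(z,w)\to(xz,w)$ for the outgoing lepton, the remaining energy being collinear to it. These maps commute with each other and leave $q$ unchanged. We define
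\begin{equation}
\cP W=\sum_{i=1,2}\int_0^1dx\,\Big[P_S(x)\,W\circ I^{i}_x+P_T(x)\,W\circ F^{i}_x\Big],
\label{Pop}
\end{equation}
where $P_{S,T}=\sum_k a^{k+1}P^{(k)}_{S,T}$ are the space-like and time-like kernels. Correspondingly $\cP=\sum_k a^{k+1}\cP_k$, and all the $\cP_k$ commute.

At lowest order $P^{(0)}_{S,T}=[p(x)]_+$, with $p(x)=(1+x^2)/(1-x)$. The photonic kernels of the next order are~\cite{as}
\begin{align}
P_S^{(1)}={}&\lambda_2\,\delta(1-x)+p(x)\big[\ln^2x-2\ln x\ln(1-x)+2{\rm Li}_2(1-x)\big]\nonumber\\
&-\tfrac12(1+x)\ln^2x+2\ln x+3-2x,\nonumber\\
P_T^{(1)}={}&\lambda_2\,\delta(1-x)+p(x)\big[2\ln x\ln(1-x)-2\ln^2x-2{\rm Li}_2(1-x)\big]\nonumber\\
&+\tfrac12(1+x)\ln^2x+2x\ln x+2-3x,
\label{P1}
\end{align}
with $\lambda_2=\frac38-3\zeta_2+6\zeta_3$. For the single-trace class, $P^{(k)}_{S,T}$ is the $C_F^{k+1}$ coefficient of the non-singlet ``plus'' kernel of QCD. Both kernels are known for $k\le2$~\cite{mvv}, and the space-like one also for $k=3$~\cite{four}.

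For a Calorimetric ES, $W\circ F_x=W$. In the single-trace class final-state mass singularities cancel~\cite{kln}, and the $P_T$ term is absent from eq.~(\ref{Pop}). In the photonic class it reduces to multiplication by $\int_0^1P_T\,dx=a^2(3\zeta_2-2\zeta_3-\frac{13}{4})+\cO(a^3)$ on each line. This is non-zero because collinear three-lepton states are left out.

The factorization theorem~\cite{bbn,pdf,as} states that, up to powers of $m$,
\begin{equation}
\Phi_q[W]=\hat\Phi_{q,\mu}[\Gamma W],\qquad \frac{\partial\Gamma}{\partial\ln\mu^2}=\cP\,\Gamma .
\label{fact}
\end{equation}
Here $\hat\Phi$ is the subtracted massless distribution, and $\Gamma$ convolutes $W$ with the structure and fragmentation functions through the maps $I$ and $F$. The same $\hat\Phi$ occurs for all incoming energy fractions, by the energy independence noted above. For the photonic class we use eq.~(\ref{fact}) only at NLL accuracy, which is the form given in~\cite{as}.

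The whole mass dependence of the cross section is then given by
\begin{equation}
\sigma[W]=\int d\sigma_0(q)\,K\big[e^{\ell\cP}W\big],\qquad K=K_0+aK_1+a^2K_2+\dots,
\label{master}
\end{equation}
where $K$ is a distribution in the variables $(z_j,w_j)$ which depends neither on $m$ nor on $q$, and $K_0$ evaluates a weight on the Born event.

To see this, note that $\alpha$ does not run in either class. Hence $\Gamma$ depends on $m$ only through $\mu/m$, and $\cP$ is constant. Since $\hat\Phi$ does not contain $m$, eq.~(\ref{fact}) gives $-\partial\Phi_q[W]/\partial\ln m^2=\Phi_q[\cP W]$. In the variables $(z_j,w_j)$, rotational invariance and dimensional analysis leave $\ell$ as the only parameter of $\Phi_q$. The equation is thus $\partial_\ell\Phi[W]=\Phi[\cP W]$. Order by order in $a$ its solution is eq.~(\ref{master}), with $K$ the value of $\Phi$ at $\ell=0$. It follows that $K_0,\dots,K_k$ and $\cP_0,\dots,\cP_k$ determine all the terms $a^n\ell^{\,n-j}$ with $j\le k$.

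We next compute $K_1$. For one photon emitted from a line, let the lepton have energy fraction $z$ and $w=1+(1-z)\xi/z$. The photon then has energy fraction $1-z$ and $w_\gamma=1-\xi$. In these variables the small-angle bremsstrahlung distribution~\cite{bfkk,nllbha} reads
\begin{equation}
a\,dz\,\frac{d^2\xi}{\pi}\left[\frac{p(z)}{d_0d_1}-\frac{2z\eta^2}{1-z}\Big(\frac1{d_0}-\frac1{d_1}\Big)^2\right],
\label{brems}
\end{equation}
with $\eta=m/|q|$, $d_0=|\xi|^2+\eta^2$ and $d_1=|1-\xi|^2+\eta^2$. The points $\xi=0$ and $\xi=1$ are the images of the Born event under $F_z$ and $I_z$.

For $\eta\to0$ one has $\int d^2\xi/(\pi d_0d_1)=\int_0^1dx/[x(1-x)+\eta^2]\to2L$. By symmetry, each of the half-planes ${\rm Re}\,\xi\lessgtr\frac12$ contributes $L$. The second term of eq.~(\ref{brems}) concentrates at $\xi=0,1$, with weight $-2z/(1-z)$ at each point. Each half-plane thus carries $Lp(z)-2z/(1-z)=\ell p(z)+1-z$.

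The integral of eq.~(\ref{brems}) over $z<1-\varepsilon$ is therefore $-a(4\ell\ln\varepsilon+3L-4)$, the opposite of the known soft plus virtual correction of one line~\cite{nllbha}. Adding that correction amounts to subtracting the Born weight $W_0$ from the weight $W(z,\xi)$ of the radiative event. The part proportional to $\ell$ reproduces $\ell\cP_0$. The rest is $K_1$, which is the sum over the two lines of
\begin{align}
C[W]=\int_0^1dz\,\bigg\{&(1-z)\big[W(z,0)+W(z,1)-2W_0\big]\nonumber\\
&+p(z)\int\frac{d^2\xi}{\pi}\,\frac{W(z,\xi)-W(z,\hat\xi)}{|\xi|^2|1-\xi|^2}\bigg\},
\label{C1}
\end{align}
where $\hat\xi=0$ for ${\rm Re}\,\xi<\frac12$ and $\hat\xi=1$ otherwise.

Let $D(x)$ be the LL photonic SF with radiation factor $\beta=2(\alpha/\pi)\ell$. The complete NLL cross section, for any ES, is
\begin{align}
&\sigma_{NLL}=\int d\sigma_0(q)\,\Big\{(K_0+aK_1)[W_D]+a^2\ell\,K_0[\cP_1W_D]\Big\},\label{nll}\\
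&W_D=e^{a\ell\cP_0}W=\int\prod_{i=1,2}dx_i\,dy_i\,D(x_i)D(y_i)\;W\circ I^1_{x_1}I^2_{x_2}F^1_{y_1}F^2_{y_2}.\nonumber
\end{align}
Its next-to-leading term of order $n\geq2$ is
\begin{equation}
a^n\int d\sigma_0(q)\,\ell^{\,n-1}\left\{\frac{K_1[\cP_0^{n-1}W]}{(n-1)!}+\frac{K_0[\cP_0^{n-2}\cP_1W]}{(n-2)!}\right\}.
\label{nth}
\end{equation}
For $n=3$, eqs.~(\ref{P1}), (\ref{C1}) and (\ref{nth}) give the $\cO(\alpha^3L^2)$ photonic correction as an integral of explicit functions, with $\ell$ as the expansion variable.

In the single-trace class one can go one logarithm further. Write $\sigma=\sum_ka^k\sigma_k$. Since $\ell$ commutes with $\cP$, eq.~(\ref{master}) gives $\sigma[e^{-\ell\cP}W]=\int d\sigma_0K[W]$. The coefficient of $a^3$ in this identity is
\begin{align}
\sigma_3[W]={}&\sigma_2\big[\ell\cP_0W\big]+\sigma_1\big[(\ell\cP_1-\tfrac12\ell^2\cP_0^2)W\big]\nonumber\\
&+\sigma_0\big[(\ell\cP_2-\ell^2\cP_0\cP_1+\tfrac16\ell^3\cP_0^3)W\big]+\int d\sigma_0\,K_3[W].
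\label{third}
\end{align}
The last term does not depend on $m$. Thus all third-order logarithms, down to $\cO(\alpha^3L)$, follow from a second-order calculation at the nominal beam energy with modified weights. The input $\sigma_2$ is the corresponding part of the photonic result~\cite{mcmule} plus a tree-level interference. The coefficient of $a^2$ in the same identity fixes $K_2$, and hence all the $\cO(\alpha^nL^{n-2})$ terms.

We now turn to ES's for which the convolutions can be done in closed form. Let $\theta_*=|\theta_1\theta_2|^{1/2}$, where $\theta_{1,2}$ are the angles of the two observed leptons. This is the scattering angle in the longitudinally boosted frame where the two polar angles are equal. With $z=z_1z_2$ and $\ell_*=\ln(E^2\theta_*^2/m^2)-1$, define for ${\rm Re}\,N>1$
\begin{equation}
R_N=\Big(\frac{d\sigma_0}{d\theta_*}\Big)^{-1}\int_0^1dz\,z^{N-1}\frac{d\sigma}{d\theta_*\,dz},\qquad
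\gamma_{S,T}(N)=\int_0^1dx\,x^{N-1}P_{S,T}(x).
\end{equation}
Any ES on $\theta_*$ and $z$ follows from $R_N$ by Mellin inversion. For Bare leptons one has, to all orders,
\begin{equation}
R_N=r(N)\,e^{\omega\ell_*},\qquad \omega=2\gamma_S(N-1+\omega)+2\gamma_T(N),
\label{power}
\end{equation}
with $r(N)$ independent of $\theta_*$ and $m$.

To derive this, set $y=\ln|w_1w_2|$. The weight $z^{N-1}e^{sy}$ is multiplied by $x^{N-1-s}$ under $I_x$ and by $x^{N-1}$ under $F_x$. It is therefore an eigenvector of $\cP$, with eigenvalue $G(s)=2\gamma_S(N-s)+2\gamma_T(N)$, and
\[
\Phi[z^{N-1}e^{sy}]=M(s)\,e^{\ell G(s)},\qquad M(s)=K[z^{N-1}e^{sy}].
\]
These moments exist near $s=1$, since the distributions fall as $d^2w/|w|^4$ up to logarithms. At fixed $\theta_*$ one has $|q|^2=E^2\theta_*^2e^{-y}$. The Born factor then supplies a weight $e^y$, and $\ell=\ell_*-y$. Each order in $a$ is a polynomial in $\ell$, so we may expand around $\ell_*$. Under the moment, $(-y)^k\partial_\ell^k$ becomes $(-\partial_s)^kG^k$, and
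\begin{equation}
R_N=\sum_{k\ge0}\frac{(-\partial_s)^k}{k!}\Big[G^kMe^{\ell_*G}\Big]_{s=1}
=\frac{M(s_*)\,e^{\ell_*G(s_*)}}{1+G'(s_*)},\qquad s_*=1-G(s_*).
\label{lagr}
\end{equation}
The second equality is Lagrange's inversion formula, valid as a power series since $G=\cO(a)$. Setting $\omega=1-s_*$ gives eq.~(\ref{power}). Implicit equations of this type are familiar from the reciprocity between space-like and time-like evolution~\cite{recip}.

Let $S_k$ and $T_k$ be the coefficients of $a^{k+1}$ in $\gamma_S(N-1)$ and $\gamma_T(N)$. From here on primes denote derivatives in $N$. Then $\omega=\sum_k a^k\omega_k$, with
\begin{align}
&\omega_1=2(S_0+T_0)=6-8\gamma_E-2\sum_{j=-1}^{2}\psi(N+j),\nonumber\\
&\omega_2=2(S_1+T_1)+2S_0'\omega_1,\nonumber\\
&\omega_3=2(S_2+T_2)+2S_1'\omega_1+2S_0'\omega_2+S_0''\omega_1^2.
\label{omega}
\end{align}
In the single-trace class the angular slope $d\ln R_N/d\ln\theta_*^2=\omega$ is thus complete at $\cO(\alpha^3)$, hard radiation included, without any knowledge of $K_2$ or $K_3$.

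From eqs.~(\ref{lagr}) and (\ref{C1}), the normalization is $r=1+ar_1+\cO(a^2)$, where
\begin{align}
&r_1=2S_0'-2+2\int_0^1dz\,z^{N-1}\Big[\frac{1-z^2}{z}+p(z)J(z)\Big],\label{r1}\\
&J(z)=2\,\frac{1+z}{z}\ln\frac{4}{1-z}+2\ln z-\frac{4}{\sqrt z}\ln\frac{1+\sqrt z}{1-\sqrt z}.\label{J}
\end{align}
Here $J$ is the $\xi$ integral of eq.~(\ref{C1}) for the weight $|w|$. With $v=1/z$, this means $\int d^2\xi\,|w|/(\pi d_0d_1)\to(1+v)L+J$.

To compute it, change variable to $w$. The massless measure becomes $(v-1)^2d^2w/(\pi|w-1|^2|w-v|^2)$. With $\tau=|w|^2$, its azimuthal integral is
\[
d\tau\left[\frac1{|\tau-1|}+\frac1{|\tau-v^2|}-\frac{2\,\Theta(\tau\notin[1,v^2])}{|\tau-v|}\right].
\]
Near the poles $\tau=c^2$, $c=1,v$, the mass replaces $|\tau-c^2|$ by $[(\tau-c^2)^2+4c^2\bar\eta^2]^{1/2}$, where $\bar\eta=(v-1)\eta$. This is equivalent to removing the intervals $|\tau-c^2|<c\bar\eta$. The integral of $\sqrt\tau$ is then elementary and equals
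\[
2\ln\frac4{\bar\eta}+2v\ln\frac{4v}{\bar\eta}-4\sqrt v\,\ln\frac{\sqrt v+1}{\sqrt v-1},
\]
which gives eq.~(\ref{J}). The closed-form NLL result is therefore
\begin{equation}
R_N^{NLL}=e^{a\ell_*\omega_1}\big(1+ar_1+a^2\ell_*\omega_2\big).
\label{RNLL}
\end{equation}

The derivation also covers Calorimetric ES's whose clustering is invariant under longitudinal boosts. One drops $\gamma_T(N)$, or replaces it by $\gamma_T(1)$ in the photonic class. As an example, let a photon be merged with the lepton when their angular distance is below $\rho$ times the lepton angle. Then $W=W_0$ for $|\xi|<\rho z|w|$. The rest of the half-plane ${\rm Re}\,\xi<\frac12$ has measure $-\ln(z^2\rho^2)+\cO(\rho^2)$ in eq.~(\ref{C1}), so that
\begin{equation}
r_1\to r_1-2\int_0^1dz\,(z^{N-1}-1)\big[1-z+p(z)\ln(z^2\rho^2)\big]+\cO(\rho^2).
\end{equation}
In this case $\omega_1=2S_0$ vanishes at $N=2$. The calorimetric distribution in $\theta_*$, weighted by $z$ and with no other cut, has no leading logarithm at any order.

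\section*{3. Comparisons and numerical results}

\emph{Analytical comparisons} -- The factorized formula of~\cite{mnp}, eq.~(10) there, corresponds to the first term of eq.~(\ref{nll}) when its kernel is kept fully differential and its radiation factors are evaluated at the momentum transfer of each event. The term with $\cP_1$ is then all that it lacks at NLL accuracy, for every ES and at every order.

For a tight cut $z>1-\varepsilon$, only the $\delta$-function terms of eq.~(\ref{P1}) survive. At second order they give
\[
4a^2\lambda_2L=2\Big(\frac\alpha\pi\Big)^2L\Big[3\zeta_3-\frac32\zeta_2+\frac3{16}\Big].
\]
This is the difference from~\cite{nllbha} found in eq.~(12) of~\cite{mnp}.

In this limit known form factors allow one to go beyond the logarithms. Real soft emission exponentiates exactly~\cite{yfs}, and the virtual correction is the fourth power of the Dirac form factor $F_1$. Without fermion loops, the $n$-loop term of $\ln F_1$ is infrared finite for $n\ge2$. Its dependence on $t$ is that of the massless form factor~\cite{massif}. It is therefore linear in $L$, with slope $\frac12(\alpha/4\pi)^n\gamma^q_n$, where $\gamma^q_n$ is the $C_F^n$ part of the collinear anomalous dimension, normalized as in~\cite{amps}. Writing the $n$-loop term of $4\ln F_1$ as $(\alpha/\pi)^n(\lambda_nL+\kappa_n)$, we have for $\varepsilon\to0$
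\begin{equation}
\frac{d\sigma}{d\sigma_0}=\frac{\varepsilon^{b}e^{-\gamma_Eb}}{\Gamma(1+b)}
\exp\Big\{\frac\alpha\pi(3L-4)+\sum_{n\ge2}\Big(\frac\alpha\pi\Big)^n(\lambda_nL+\kappa_n)\Big\},
\label{soft}
\end{equation}
with $b=4(\alpha/\pi)\ell$ and $\lambda_n=2\gamma^q_n/4^n$. The results of~\cite{penin,mvv,amps} give
\begin{align*}
\kappa_2&=\tfrac{11}2+\tfrac{17}8\pi^2-9\zeta_3-\tfrac8{45}\pi^4-2\pi^2\ln2=-15.3450,\\
\lambda_3&=\tfrac1{32}\big(29+36\zeta_2+136\zeta_3+\tfrac{576}5\zeta_2^2-64\zeta_2\zeta_3-480\zeta_5\big)=-1.9021,\\
\lambda_4&=392.8995/128=3.0695.
\end{align*}

The constant $\kappa_3$ follows from the three-loop subtracted form factor in eq.~(8) of~\cite{fael}, whose $C_F^3$ constant is $4.7318$. In that scheme the one-loop term is $-L^2/4+3L/4+c$, with $c=\zeta_2/2-1$. Expanding the exponential gives $4.7318=\kappa_3/4+c\kappa_2/4+c^3/6$, so that
\[
\kappa_3=16.207 .
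\]
As a check, the same expansion predicts the three-loop coefficient of $L$ to be $\lambda_3/4+3\kappa_2/16+c\lambda_2/4+3c^2/8=-3.4586$, in agreement with~\cite{fael}. Equation~(\ref{soft}) is thus complete at $\cO(\alpha^3)$ and contains every logarithm at $\cO(\alpha^4)$.

Equation~(\ref{soft}) also bears on the infrared-sensitive difference from~\cite{nllbha} left open in eq.~(13) of~\cite{mnp}. When the cut acts on each photon separately, the factor $e^{-\gamma_Eb}/\Gamma(1+b)$ is absent. The $\varepsilon$-dependent second-order terms without $L$ are then $(\alpha/\pi)^2(8\ln^2\varepsilon+16\ln\varepsilon)$. Half of them have both photons on the same line. The reported difference is minus this half, which is beyond the logarithmic accuracy of~\cite{nllbha}.

\medskip
\emph{Numerical results} -- We evaluate the photonic third-order term for the Bare ES $z>z_{min}$ at fixed $\theta_*$. The numbers are direct evaluations of the series below; no Monte Carlo calculation is involved. By eq.~(\ref{RNLL}), the coefficient of $a^3\ell_*^2$ in $d\sigma/d\sigma_0$ is
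\begin{equation}
\Delta=\int\frac{dN}{2\pi i}\,\frac{z_{min}^{1-N}}{N-1}\,V(N),\qquad V=\omega_1\omega_2+\tfrac12\omega_1^2r_1 .
\label{Delta}
\end{equation}

With $z=e^{-u}$, Mellin moments become Laplace transforms in $u$. For $u>0$ the density of $\omega_1$ is $4\cosh u\coth(u/2)$. Equations~(\ref{P1}) and (\ref{omega})--(\ref{J}) give
\begin{align*}
r_1-\tfrac12\omega_1'&=-2+2\int_0^\infty du\,e^{-Nu}f(u),\\
\omega_2-\tfrac12\omega_1\omega_1'&=4\lambda_2-\frac{\omega_1}{(N-1)^2}-\frac{\omega_1}{(N+1)^2}+2\int_0^\infty du\,e^{-Nu}h(u),
\end{align*}
where
\begin{align*}
f&=2\sinh u+\cosh u\Big[u-4\tanh\tfrac u4\,\ln\big(\tfrac12\sinh\tfrac u2\big)-\frac{8\ln\cosh(u/4)}{\sinh(u/2)}\Big]\\
&=u\big(\tfrac52-\ln\tfrac u4\big)+u^3\big(\tfrac{109}{192}-\tfrac{23}{48}\ln\tfrac u4\big)+\cO(u^5\ln u),\\
h&=P_S^{(1)}(z)/z+P_T^{(1)}(z)=4u(1+\ln u)+u^3\big(2\ln u-\tfrac89\big)+\cO(u^5\ln u).
\end{align*}
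Set $g=3-4(\ln N+\gamma_E)$. Up to terms of order $N^{-6}$ times logarithms,
\begin{align*}
\omega_1&=2g+\frac{14}{3N^2}+\frac{59}{15N^4},\\
r_1-\tfrac12\omega_1'&=-2+\frac{9+8\ln2-g}{2N^2}+\frac{28+552\ln2-69g}{48N^4},\\
\omega_2-\tfrac12\omega_1\omega_1'&=4\lambda_2+\frac{10-2g}{N^2}+\frac{6-6g}{N^4}.
\end{align*}
Hence $V=\sum_jV_jN^{-j}$, with
\begin{align}
V_0&=8\lambda_2g-4g^2,\qquad V_1=-24g^2,\nonumber\\
V_2&=-g^3+(5+8\ln2)g^2+\tfrac43g+\tfrac{56}3\lambda_2,\qquad V_3=-28g^2-112g,\nonumber\\
V_4&=-\tfrac{23}8g^3+\big(23\ln2-\tfrac{31}2\big)g^2+\big(\tfrac{434}{15}+\tfrac{112}3\ln2\big)g+\tfrac{224}9+\tfrac{236}{15}\lambda_2,\nonumber\\
V_5&=-\tfrac{236}5g^2-\tfrac{3376}{15}g-\tfrac{392}3 .
\end{align}

Let $U=-\ln z_{min}$. The inverse Laplace transform of $N^{-1-\nu}$ is $U^\nu/\Gamma(1+\nu)$, and powers of $g$ follow by differentiating in $\nu$. This gives
\begin{equation}
\Delta=z_{min}\sum_{k\ge0}\frac{U^k}{k!}\,\langle V_0+\dots+V_k\rangle_k ,
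\label{series}
\end{equation}
where, with $X=3+4\ln U-4\sum_{j=1}^k1/j$,
\begin{gather*}
\langle g\rangle_k=X,\qquad\langle g^2\rangle_k=X^2-16\psi'(k+1),\\
\langle g^3\rangle_k=X^3-48\psi'(k+1)X-64\psi''(k+1).
\end{gather*}

Table~1 shows the sum through $k=5$. The last term kept indicates the truncation error, but is not a bound on it. As a test, the same truncation with $\omega_1/2$ in place of $V$ gives $-0.4543$ at $z_{min}=0.5$, against the exact value $\frac{13}8-3\ln2=-0.4544$. The table also shows the part $\Delta_P$ due to $\cP_1$, obtained by replacing $V$ with $2\omega_1(S_1+T_1)$. This part cannot be generated by LL SF's.

\begin{table}[h]
\centering
\begin{tabular}{c|cc|c|cc}
$z_{min}$ & $\Delta$ & $|$last term$|$ & $\Delta_P$ & $10^5a^3\ell_*^2\Delta$ & $10^5a^3\ell_*^2\Delta_P$\\ \hline
0.5 & $30$ & $1.1$ & $-12$ & $1.3$ & $-0.5$\\
0.7 & $-125$ & $0.1$ & $-47$ & $-5.3$ & $-2.0$\\
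0.9 & $-414$ & $<0.01$ & $-134$ & $-17.7$ & $-5.7$
\end{tabular}
\caption{Third-order next-to-leading photonic correction for the Bare ES $z>z_{min}$, relative to the Born cross section. The last two columns use $\ell_*=16.5$, i.e.\ $E\theta_*\simeq3.2$~GeV, typical of FCC-ee at the $Z$ peak~\cite{path}.}
\end{table}

At $z_{min}=0.5$ the correction has the size assumed in~\cite{path,ward}. For tighter cuts it changes sign and grows by an order of magnitude. These values refer to the full term for this ES. An exponentiated generator already contains part of it, so they should not be read as the error of any existing code.

In conclusion, the approximate $\cO(\alpha^2L)$ formula of~\cite{mnp} has been extended to one which is complete at NLL accuracy to all orders, for any ES. It supplies the $\cO(\alpha^3L^2)$ photonic correction, with hard radiation, and has been solved analytically for selections on $\theta_*$ and $z$. In the single-trace class the $\cO(\alpha^3L)$ term has been reduced to second-order cross sections, and the angular slope of each energy moment is complete at third order.

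The non-logarithmic third-order term has been obtained only in the soft limit. A revised luminosity error will require the numerical integration of eqs.~(\ref{nll}) and (\ref{third}) over the acceptance of a real luminometer, which has not been carried out here.

\end{document}
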